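\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
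\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Reducing subalgebras for nilpotent elements of even depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\fs=\{e,h,f\}$ be an $\fsl_2$-triple in a semisimple Lie algebra $\fg$,
the ground field $\FF$ being algebraically closed of characteristic zero.
Write $\fg_j$ for the $j$-eigenspace of $\ad h$, so that
\begin{equation}\label{eq:grading}
\fg=\fg_{-d}\oplus\cdots\oplus\fg_d\,,\qquad \fg_{-d}\neq 0\,.
\end{equation}
One calls $d$ the {\em depth} of $e$, and the sums $e+F$ with
$0\neq F\in\fg_{-d}$ its {\em cyclic elements}. If $e+F$ is semisimple
(resp. regular semisimple) for generic $F$, then $e$ is said to be of
{\em semisimple} (resp. {\em regular semisimple}) {\em type}. The first
examples are due to Kostant \cite{K} and Springer \cite{S}, who used them
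to study regular elements of Weyl groups.

The general theory was built by Elashvili, Kac and Vinberg \cite{EKV} around
the following notion. Let $\fq\subset\fg$ be a semisimple subalgebra with
$[\fs,\fq]\subset\fq$, and put $\fq_j=\fq\cap\fg_j$. This subalgebra is
{\em reducing} for $e$ if $Z(\fs)\fq_{-d}$ is dense in $\fg_{-d}$, where
$Z(\fs)$ is the centralizer of $\fs$ in the adjoint group. As all
derivations of $\fq$ are inner, its normalizer is the direct sum of $\fq$
and its centralizer. Let $e_\fq,h_\fq,f_\fq$ be the components of $e,h,f$
in $\fq$. They act on $\fq$ as $e,h,f$ do. So, if $\fq_{-d}\ne0$, they form
an $\fsl_2$-triple which defines the grading $\fq=\bigoplus\fq_j$, and
$e_\fq$ has depth $d$ in $\fq$. The main general result of \cite{EKV},
in its stronger form, is this.

\begin{theorem}\label{th:main}
If the depth of $e$ is even, then $e$ has a reducing subalgebra $\fq$ in
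which $e_\fq$ is of regular semisimple type.
\end{theorem}

The proof in \cite{EKV} goes through the classification of nilpotent orbits:
seven cases for the classical algebras, and tables, obtained in part by
computer, for the exceptional ones. Later work relies on that verification.
De Sole, Jibladze, Kac and Valeri \cite{DJKV} used the theorem to construct
integrable hierarchies for classical affine $W$-algebras. Jibladze and Kac
\cite{JK} combined it with further case-wise results of \cite{EJK} to show
that the minimal reducing subalgebras are conjugate, which had been left open
in \cite{EKV}. We know of no earlier uniform proof of either statement.

In this paper we give a short proof of Theorem~\ref{th:main} with no cases
and no computations. It uses neither the classification of nilpotent orbits
nor any result of \cite{EKV}. The reducing subalgebra is always given by
the same formula. For $F\in\fg_{-d}$ let
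\begin{equation}\label{eq:qF}
\fq(F)=\text{the subalgebra generated by } F,\ (\ad e)F,\ \ldots,\ (\ad e)^dF\,.
\end{equation}
Since $[f,F]=0$, these generators span an $\fs$-module, and so $\fs$
normalizes $\fq(F)$.

In Section~\ref{sec:1} we show, by taking a trace, that a cyclic element is
regular semisimple as soon as its two summands generate the (semisimple)
algebra. In Section~\ref{sec:2} we show, by Weyl's unitary trick, that for
even $d$ a generic $\fq(F)$ is semisimple. In Section~\ref{sec:3} we note that
these subalgebras fall into finitely many $Z(\fs)$-conjugacy classes, so that
one of them is reducing. This proves the theorem, and the conjugacy of minimal
reducing subalgebras follows at once. We do not recompute the tables of
\cite{EKV}, which identify a reducing subalgebra for each individual orbit.

Formula (\ref{eq:qF}) has close predecessors. The subalgebra generated by the
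spaces $(\ad e)^i\fg_{-d}$ is shown to be semisimple in
\cite[Proposition~3.10]{EKV}, but in general it is too large for
Theorem~\ref{th:main}. Elashvili, Jibladze and Kac \cite[Section~4]{EJK}
observed case by case that, for $e$ of semisimple type, the minimal reducing
subalgebras in their tables are generated by $e$ and a suitable $F$. In
\cite[Section~2]{JK} minimal reducing subalgebras are described through the
subalgebra generated by the nilpotent element and a Cartan subspace. In the
last two papers generation is deduced from the classification. Here we start
from generation and deduce semisimplicity of the cyclic element from it.

The following notation is kept throughout. The adjoint group of $\fg$ is $G$,
and the Killing form is $(\,,\,)$. Centralizers and normalizers are written
$Z$, $N$ in $G$ and $\fz$, $\fn$ in $\fg$. The topology is that of Zariski,
and ``generic'' means ``in some non-empty open subset''. The Jordan
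decomposition of $x$ is $x=x_s+x_n$.

\section{A criterion for regular semisimplicity}\label{sec:1}

The parity of $d$ plays no role in this section.

\begin{proposition}\label{prop:crit}
Let $\fq=\bigoplus_{j=-d}^d\fq_j$, $d\ge2$, be a $\ZZ$-graded semisimple Lie
algebra. If $u\in\fq_2$ and $F\in\fq_{-d}$ generate $\fq$, then $x=u+F$ is a
regular semisimple element of $\fq$.
\end{proposition}

\begin{proof}
Fix a primitive root of unity $\epsilon$ of order $d+2$, and let $\sigma$ be
the automorphism of $\fq$ equal to $\epsilon^j$ on $\fq_j$. Its fixed point
set is $\fq_0$, and its $\epsilon^2$-eigenspace is $\fq_2\oplus\fq_{-d}$. This
eigenspace contains $x$, hence, by uniqueness of the Jordan decomposition,
it contains $x_s$ and $x_n$.

The centralizer $\fc$ of $x_s$ in $\fq$ is reductive, and the nilpotent element
$x_n$ lies in $[\fc,\fc]$. The Jacobson--Morozov theorem in $[\fc,\fc]$ provides
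an element $y$ with
\begin{equation}\label{eq:y}
[y,x_s]=0\,,\qquad [y,x_n]=x_n
\end{equation}
(take $y=0$ if $x_n=0$). Since $x_s$ and $x_n$ lie in an eigenspace of
$\sigma$, each $\sigma^k(y)$ satisfies (\ref{eq:y}) as well. Replacing $y$ by
the average of these elements, we may assume that $y\in\fq_0$.

Now $\ad y$ preserves $\fq_2$ and $\fq_{-d}$. So it acts by $0$ on both
homogeneous components of $x_s$, and by $1$ on both homogeneous components
of $x_n$. These four elements generate $\fq$, because their span contains $u$
and $F$. Hence $\ad y$ is diagonalizable on $\fq$ with non-negative integer
eigenvalues. Its trace is zero, as $\fq=[\fq,\fq]$. Therefore $\ad y=0$, and
$x_n=0$ by (\ref{eq:y}).

Thus $x$ is semisimple, with $\sigma$-invariant centralizer $\fc$. An element of
$\fc$ fixed by $\sigma$ lies in $\fq_0$, so it commutes with $u$ and $F$
separately, and hence is zero. But an automorphism of finite order of a
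non-zero semisimple Lie algebra has a non-zero fixed vector \cite{BM},
\cite{J}. So $[\fc,\fc]=0$, that is, $x$ is regular.
\end{proof}

\begin{remark}
The automorphism $\sigma$ goes back to \cite{K} and \cite{S}, and the graded
form of the Jacobson--Morozov theorem is a standard tool of Vinberg's theory
\cite{V}. The last paragraph of the proof is also a known argument; see the
proof of \cite[Theorem~3.14]{EKV}, or \cite[Section~5.3]{RLYG}.
\end{remark}

\section{The subalgebras $\fq(F)$ in the case of even depth}\label{sec:2}

From now on $d$ is even, unless stated otherwise.

\begin{proposition}\label{prop:ss}
For generic $F\in\fg_{-d}$ the Lie algebra $\fq(F)$ is semisimple.
\end{proposition}

It is convenient to work with $\fl(F)=\FF e+\FF h+\FF f+\fq(F)$. This is the
subalgebra generated by $e$, $f$ and $F$, and $\fq(F)$ is an ideal in it.

\begin{lemma}\label{lem:form}
For generic $F\in\fg_{-d}$ the Killing form of $\fg$ is non-degenerate on
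$\fl(F)$.
\end{lemma}

\begin{proof}
Let $n$ be the maximum of $\dim\fl(F)$ over $F\in\fg_{-d}$, and $r$ the
maximum of the rank of $(\,,\,)$ on $\fl(F)$. The space $\fl(F)$ is spanned by
the Lie monomials $p_1(F),p_2(F),\ldots$ in $e,f,F$. So $n$ and $r$ are the
ranks of two matrices whose entries are polynomials in $F$: the matrix of
coordinates of the $p_i(F)$, and their Gram matrix. In particular, both
maxima are attained for generic $F$, and it suffices to prove that $r=n$.

Take coordinates in a basis of $\fg$ compatible with (\ref{eq:grading}). The
structure constants and the coordinates of $e,h,f$ lie in a finitely generated
subfield of $\FF$. Embedding this subfield in $\CC$, we get a complex
semisimple Lie algebra and an $\fsl_2$-triple with the same $d$, $n$ and $r$.
So we may assume that $\FF=\CC$.

The triple $\fs$ defines a homomorphism $SL_2(\CC)\to G$. The image of $SU_2$
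lies in a maximal compact subgroup of $G$, whose Lie algebra is a compact real
form of $\fg$. The conjugation $\tau$ with respect to this form is an antilinear
involutive automorphism of $\fg$. It commutes with the action of $SU_2$, and
\[
\tau e=-f\,,\quad \tau f=-e\,,\quad \tau h=-h\,,\qquad
(x,\tau x)<0\ \text{ for } x\neq0\,.
\]
Let $w\in G$ be the image of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in SU_2$, that is,
$w=\exp\frac{\pi}{2}\ad(e-f)$. Both $w$ and $\tau$ take $\fg_j$ to $\fg_{-j}$,
and $(w\tau)^2=w^2$ acts on $\fg_j$ as $(-1)^j$. Since $d$ is even, $w\tau$ is
an antilinear involution of $\fg_{-d}$. Its fixed points make up a real form
of $\fg_{-d}$, and so they are Zariski dense.

Hence we can choose $F$ with $w\tau F=F$ and $\dim\fl(F)=n$. Then
$\tau F=w^{-1}F$ lies in $\fl(F)$, as do $\tau e$ and $\tau f$. Thus $\fl(F)$ is
$\tau$-invariant, and the inequality $(x,\tau x)<0$ shows that $(\,,\,)$ is
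non-degenerate on it. So $r=n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ss}]
A Lie algebra which has a finite-dimensional representation with
non-degenerate trace form is reductive \cite[\S6, no.~4, Proposition~5]{B}. By
Lemma~\ref{lem:form}, this applies to a generic $\fl(F)$. The generators
$e,f,F$ lie in $[h,\fl(F)]$, so $\fl(F)$ equals its derived subalgebra. Hence
$\fl(F)$ is semisimple, and so is its ideal $\fq(F)$.
\end{proof}

\begin{example}
Let $\fg=\fsl(\FF^2\otimes\FF^k)$ and $\fs=\{e_0,h_0,f_0\}\otimes1$, where
$e_0,h_0,f_0$ is the standard basis of $\fsl_2$. Then $d=2$, and
$F=f_0\otimes A$ for a $k\times k$ matrix $A$. One finds
$\fq(F)=\fsl_2\otimes A\,\FF[A]$, which is semisimple exactly when $A$ is
diagonalizable. If $A$ has $k$ distinct non-zero eigenvalues, then $\fq(F)$ is
a sum of $k$ copies of $\fsl_2$, the reducing subalgebra given for this orbit in
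\cite[Section~4]{EKV}.
\end{example}

\section{Reducing subalgebras}\label{sec:3}

Recall the classical rigidity of homomorphisms (cf. \cite{NR}, \cite{R}):
{\em if $\fk$ is a semisimple Lie algebra and $A$ is a linear algebraic group,
then $A$ has finitely many orbits on the variety of homomorphisms
$\fk\to\Lie A$.} Indeed, at any point the tangent space to this variety
consists of $1$-cocycles of $\fk$ with values in $\Lie A$, and the tangent
space to the orbit is the space of coboundaries. By Whitehead's lemma every
cocycle is a coboundary, so every orbit is open.

\begin{lemma}\label{lem:fin}
The semisimple subalgebras of $\fg$ normalized by $\fs$ form finitely many
$Z(\fs)$-conjugacy classes.
\end{lemma}

\begin{proof}
There are finitely many Cartan matrices of each size, hence finitely many
isomorphism types of semisimple subalgebras of $\fg$. By rigidity with $A=G$,
these subalgebras form finitely many $G$-conjugacy classes. So it is enough to
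consider the conjugates $g^{-1}\fp$, $g\in G$, of one subalgebra $\fp$.

If $\fs$ normalizes $g^{-1}\fp$, then $g\fs=(ge,gh,gf)$ is an $\fsl_2$-triple in
$\fn(\fp)=\Lie N(\fp)$. By rigidity with $\fk=\fsl_2$, such triples form finitely
many $N(\fp)$-orbits. Finally, if $g_1\fs=ag_2\fs$ with $a\in N(\fp)$, then
$g_1^{-1}ag_2$ lies in $Z(\fs)$ and takes $g_2^{-1}\fp$ to $g_1^{-1}\fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition~\ref{prop:ss}, the non-zero $F$ with semisimple $\fq(F)$ are dense
in $\fg_{-d}$. Partition them according to the $Z(\fs)$-conjugacy class of
$\fq(F)$. By Lemma~\ref{lem:fin} there are finitely many parts. As $\fg_{-d}$
is an irreducible variety, one of the parts, say $\Omega$, is dense. Choose
$F_0\in\Omega$ and put $\fq=\fq(F_0)$.

Each $F\in\Omega$ lies in $\fq(F)$, which is a $Z(\fs)$-conjugate of $\fq$. So
$\Omega\subset Z(\fs)\fq_{-d}$, and $\fq$ is reducing.

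Since $(\ad e)^iF_0=(\ad e_\fq)^iF_0$, the algebra $\fq$ is generated by
$e_\fq\in\fq_2$ and $F_0\in\fq_{-d}$. By Proposition~\ref{prop:crit}, the element
$e_\fq+F_0$ is regular semisimple in $\fq$. The regular semisimple elements
of $\fq$ form an open subset, so $e_\fq+F$ is regular semisimple in $\fq$ for
generic $F\in\fq_{-d}$.
\end{proof}

The construction also gives, for even depth, the conjugacy theorem of
\cite{JK}, as well as the Jordan decomposition of a generic cyclic element and
the test for semisimple type from \cite{EKV}.

\begin{corollary}\label{cor:min}
Let $\fq$ be the subalgebra constructed above.
\begin{enumerate}
\item[(a)] Every reducing subalgebra for $e$ contains a $Z(\fs)$-conjugate
of $\fq$. Hence the minimal reducing subalgebras are exactly the
$Z(\fs)$-conjugates of $\fq$.
\item[(b)] A generic cyclic element is $Z(\fs)$-conjugate to an element $e+F$,
$F\in\fq_{-d}$, with semisimple part $e_\fq+F$ and nilpotent part $e-e_\fq$.
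In particular, $e$ is of semisimple type in $\fg$ if and only if $e\in\fq$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $\fp$ is reducing, then $Z(\fs)\fp_{-d}$ is dense and constructible. So it
contains a non-empty open subset of $\fg_{-d}$, and hence some $F\in\Omega$.
If $F\in z\fp$ with $z\in Z(\fs)$, then $\fq(F)\subset z\fp$, because $e$
normalizes $z\fp$.

(b) Let $V$ be the non-empty open set of those $F\in\fq_{-d}$ for which
$e_\fq+F$ is regular semisimple in $\fq$. The set $Z(\fs)V$ is constructible and
dense in $\fg_{-d}$, so it contains a non-empty open subset. For $F\in V$ the
element $e_\fq+F$ is semisimple in $\fq$, hence in $\fg$. The element $e-e_\fq$
centralizes $\fq$, and it is nilpotent since it lies in $\fg_2$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:min}(b), for even $d$ a generic cyclic element is not
nilpotent. For odd $d$ every cyclic element $x$ is nilpotent
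\cite[Theorem~1.1]{EKV}, so the hypothesis of Theorem~\ref{th:main} is
necessary. For completeness, here is the argument of \cite{EKV}, with its
appeal to \cite{V} written out. Define $\epsilon$ and $\sigma$ for $\fg$ as in
Section~\ref{sec:1}, and suppose that $x_s\neq0$. The center $\ft$ of $\fz(x_s)$
is $\sigma$-invariant, and it is an intersection of kernels of roots in a Cartan
subalgebra. So the $t\in\ft$ for which $\ad t$ has rational eigenvalues make up a
$\sigma$-invariant $\QQ$-form of $\ft$, and the characteristic polynomial of
$\sigma|_\ft$ has rational coefficients. It vanishes at $\epsilon^2$, hence,
$d+2$ being odd, at $\epsilon$. But the $\epsilon$-eigenspace of $\sigma$ in
$\fg$ is $\fg_1$, which contains no non-zero semisimple elements.
\end{remark}

\end{document}
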